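\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n-1}}

\begin{document}

\title[Saddle-John and maximal intersection positions]{Short proofs for the
saddle-John and maximal intersection positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artstein-Avidan and Putterman showed that two positions of a pair of convex
bodies, the saddle-John position and the maximal intersection position, carry
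decompositions of the identity. We give short proofs of both theorems under
their original hypotheses. The first follows by testing the position against a
single rotation, supplied by a polar decomposition. The second follows from the
divergence theorem, integrated along an affine flow. As by-products, we show
that saddle-John position is linearly invariant, and we extend the second
theorem to bodies whose boundaries overlap.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two descendants of John's theorem \cite{J}, according to which
the contact points of a convex body with its maximal-volume ellipsoid decompose
the identity. Versions in which an arbitrary convex body $L$ takes the place of
the ellipsoid are due to Giannopoulos, Perissinaki and Tsolomitis \cite{GPT},
Bastero and Romance \cite{BR}, and Gordon, Litvak, Meyer and Pajor \cite{GLMP}.
Artstein-Avidan and Putterman \cite{AP} introduced two further positions of a
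pair of bodies. Their two principal theorems attach a decomposition of the
identity to each, and our purpose is to simplify the proofs of both.

Write $\mathcal K^n$ for the set of convex bodies in $\R^n$, $\mathcal K^n_o$
for those having the origin as an interior point, and $\mathcal P^n$ for the
symmetric positive-definite matrices. For $K,L\in\mathcal K^n$ and an orthogonal
matrix $U\in O_n$, put
\[
d(U)=\max\{\det P:\ P\in\mathcal P^n,\ z\in\R^n,\ PUL+z\subset K\}.
\]

\begin{definition}
Let $L\subset K$. The body $L$ is in \emph{positive John position} in $K$ if
$d(I_n)=1$. It is in \emph{saddle-John position} if, in addition, $d(U)\ge1$ for
every $U\in O_n$.
\end{definition}

A \emph{contact pair} of $K,L$ consists of points $x\in\partial K\cap\partial L$
and $y\in\partial K^\circ\cap\partial L^\circ$ with $\langle x,y\rangle=1$. We
write $x\otimes y=xy^T$.

\begin{theorem}[{\cite[Theorem 1.3]{AP}}]\label{thm:saddle}
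Let $L\in\mathcal K^n$ be in saddle-John position in $K\in\mathcal K^n_o$. Then
for some contact pairs $(x_i,y_i)$ of $K,L$ and weights $c_i>0$, $1\le i\le m$,
\[
\sum_{i=1}^m c_iy_i=0,\qquad \sum_{i=1}^m c_i\,x_i\otimes y_i=I_n.
\]
\end{theorem}

It is known \cite{BR,GLMP} that positive John position gives such a sum $M$ whose
\emph{symmetric part} is $I_n$. What has to be shown is that the antisymmetric
part vanishes. In \cite{AP} this is done by differentiating $d$ at its minimum.
That argument first treats a polytope inside a smooth body, using the
Karush--Kuhn--Tucker, implicit function and envelope theorems, and then reduces
the general case to this one. We instead evaluate $d$ at a single point, the
matrix $U$ for which $UM$ is positive-definite. Comparing trace with
determinant, as in Ball's converse to John's theorem \cite{B} and its extension
to positive images (see \cite[\S3]{AP}), gives $|\det M|\le1$. This forces
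$M=I_n$.

The second position requires no inclusion. Bodies $K,L\in\mathcal K^n$ are in
\emph{maximal intersection position} if $\vol(K\cap(AL+z))\le\vol(K\cap L)$ for
all $A\in SL_n$ and $z\in\R^n$. Denote by $n_L$ the outer unit normal of $L$.

\begin{theorem}[{\cite[Theorem 1.4]{AP}}]\label{thm:int}
Let $K,L\in\mathcal K^n$ be in maximal intersection position, with
$\Hn(\partial K\cap\partial L)=0$. Then for some $\lambda\ge0$,
\[
\int_{K\cap\partial L}n_L\,d\Hn=0,\qquad
\int_{K\cap\partial L}x\otimes n_L(x)\,d\Hn(x)=\lambda I_n,
\]
and likewise with $K$ and $L$ exchanged.
\end{theorem}

Here the difficulty is to differentiate the volume of an intersection.
Artstein-Avidan and Katzin \cite{AK}, who treated a ball and a symmetric body,
smoothed the indicator functions and proved that the derivatives converge
uniformly. The second proof in \cite{AP} does the same, starting from the
transport formula for smooth functions. Both need the boundaries to meet in a
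null set also after the bodies are perturbed, as does the extension to
log-concave functions by Hoehner and Roysdon \cite{HR}. The first proof in
\cite{AP} gives the full theorem by two separate computations, one with chords
for translations and one with radial functions for linear maps.

Our proof also starts from the transport formula. The new point is to integrate
it in time \emph{before} removing the smoothing. Bounded pointwise convergence is
then enough, translations and linear maps are handled together, and the
hypothesis is needed only for the pair $K,L$ itself.

The two arguments yield a little more. Proposition \ref{prop:inv} shows that
saddle-John position does not depend on the Euclidean structure, which answers a
question left open in \cite[\S4]{AP}. Proposition \ref{prop:weight} is a version
of Theorem \ref{thm:int} with no assumption on the boundaries. Neither is used in
proving the theorems.

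\subsection*{Organization}
Section \ref{sec:prelim} lists the standard facts we need, and Section
\ref{sec:pos} reproves the decomposition for positive John position. Theorem
\ref{thm:saddle} is proved in Section \ref{sec:saddle}. Theorem \ref{thm:int} is
proved in Section \ref{sec:int}, which is independent of Sections \ref{sec:pos}
and \ref{sec:saddle}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
A convex body is a compact convex set with nonempty interior. Its polar is
$K^\circ=\{y:\langle x,y\rangle\le1\text{ for all }x\in K\}$. If
$K\in\mathcal K^n_o$, then $K^\circ$ is compact and $K^{\circ\circ}=K$. The
maximum defining $d(U)$ exists, because the admissible pairs $(P,z)$ with $P$
positive-semidefinite form a compact set, on which $\det P$ is somewhere
positive.

If $L\subset K\in\mathcal K^n_o$, then $\langle x,y\rangle\le1$ on
$L\times K^\circ$, and the contact pairs are exactly the points of
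$L\times K^\circ$ where equality holds. Indeed, at such a point
$x\in L\subset K$ and $y\in K^\circ\subset L^\circ$, whereas $rx\notin K$ and
$ry\notin L^\circ$ for $r>1$.

The boundary of a convex body $L$ has finite Hausdorff measure $\Hn$, and $n_L$
is defined almost everywhere on it. We use the divergence theorem (see
\cite{EG}): for a smooth vector field $X$ on $\R^n$,
\[
\int_L\dv X\,dx=\int_{\partial L}\langle X,n_L\rangle\,d\Hn .
\]

\subsection{Some linear algebra}
We write $M_{sym}=\frac12(M+M^T)$, and note that
$\Tr(A(x\otimes y))=\langle Ax,y\rangle$. Three elementary facts will be used.
\begin{enumerate}
\item[(a)] For every real square matrix $M$ there is $U\in O_n$ such that $UM$ is
symmetric positive-semidefinite. This is the polar decomposition.
\item[(b)] If $P\in\mathcal P^n$ and $S$ is symmetric positive-semidefinite, then
$\Tr(PS)\ge n(\det P\det S)^{1/n}$. This is the arithmetic-geometric mean
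inequality for the eigenvalues of $P^{1/2}SP^{1/2}$.
\item[(c)] If $M_{sym}=I_n$, then $|\det M|\ge1$, with equality only for $M=I_n$.
Indeed, $M=I_n+N$ with $N^T=-N$, so $M^TM=I_n+N^TN$.
\end{enumerate}

\section{Positive John position}\label{sec:pos}

The following lemma is from \cite{BR,GLMP}. So that nothing is left to a
reference, we include the usual separation argument (compare Gruber and Schuster
\cite{GS}).

\begin{lemma}\label{lem:pos}
Let $L\in\mathcal K^n$ be in positive John position in $K\in\mathcal K^n_o$. Then
there are finitely many contact pairs $(x_i,y_i)$ and weights $c_i>0$ with
\[
\sum c_i=n,\qquad \sum c_iy_i=0,\qquad \sum c_i(x_i\otimes y_i)_{sym}=I_n.
\]
\end{lemma}

\begin{proof}
Let $C\subset L\times K^\circ$ be the compact set of contact pairs. The claim is
that $(I_n/n,0)$ lies in the convex hull of
$\{((x\otimes y)_{sym},y):(x,y)\in C\}$. If it does not, separation gives a
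symmetric matrix $H$, a vector $b$ and a number $\alpha$ with
\[
\langle Hx+b,y\rangle<\alpha\quad\text{on }C,\qquad \alpha<\tfrac1n\Tr H.
\]
Replacing $H$ by $H-\alpha I_n$, we may take $\alpha=0$. Then, for small $t>0$,
\[
\langle x,y\rangle+t\langle Hx+b,y\rangle\le1\quad\text{on }L\times K^\circ .
\]
This is clear where $\langle Hx+b,y\rangle<0$. The remaining set is compact and
disjoint from $C$, so on it $\langle x,y\rangle\le1-\delta$ for some $\delta>0$.
Hence $(I_n+tH)L+tb\subset K$. But for small $t>0$ we have
$I_n+tH\in\mathcal P^n$ and $\det(I_n+tH)=1+t\Tr H+O(t^2)>1$, contradicting
$d(I_n)=1$.
\end{proof}

\section{Saddle-John position}\label{sec:saddle}

We show that in saddle-John position, any pairs and weights as in Lemma
\ref{lem:pos} already decompose the identity.

\begin{proof}[Proof of Theorem \ref{thm:saddle}]
Take $(x_i,y_i)$ and $c_i$ from Lemma \ref{lem:pos}, and let
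$M=\sum c_i\,x_i\otimes y_i$. By (a), choose $U\in O_n$ with $UM$ symmetric
positive-semidefinite. Choose $P\in\mathcal P^n$ and $z$ with $PUL+z\subset K$
and $\det P=d(U)$. Since $PUx_i+z\in K$, $y_i\in K^\circ$ and $\sum c_iy_i=0$,
fact (b) gives
\begin{equation}\label{eq:key}
n=\sum c_i\ \ge\ \sum c_i\langle PUx_i+z,y_i\rangle=\Tr(PUM)\ \ge\
n\bigl(d(U)\,|\det M|\bigr)^{1/n}.
\end{equation}
As $d(U)\ge1$, we get $|\det M|\le1$. Since $M_{sym}=I_n$, fact (c) shows that
$M=I_n$.
\end{proof}

\subsection{Further remarks: linear invariance}
Let $K\in\mathcal K^n_o$ and $L\in\mathcal K^n$ be arbitrary, and put
$s(K,L)=\inf_{O_n}d$. Following \cite{AP}, a \emph{saddle-John image} of $L$ in
$K$ is a body $L_s=PUL+z\subset K$, where $P\in\mathcal P^n$, $U\in O_n$ and
$\det P=d(U)=s(K,L)$.

\begin{proposition}\label{prop:inv}
If $L_s=PUL+z$ is a saddle-John image of $L$ in $K$, then $TL_s$ is in
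saddle-John position in $TK$ for every $T\in GL_n$.
\end{proposition}

The case $T=P^{-1/2}$ is the question from \cite[\S4]{AP}. The case $T=I_n$
shows, contrary to a passing remark made there, that a saddle-John image is
always itself in saddle-John position. In particular, Theorem \ref{thm:saddle}
applies to every saddle-John image.

\begin{proof}
Let $\mathcal N(K,L)$ be the bounded set of all finite sums
$\sum c_i\,x_i\otimes y_i$ with
\[
x_i\in L,\quad y_i\in K^\circ,\quad c_i>0,\quad \sum c_i=n,\quad \sum c_iy_i=0,
\]
and let $D(K,L)$ be the supremum of $|\det|$ on it. Since
$(TK)^\circ=(T^{-1})^TK^\circ$,
\begin{equation}\label{eq:cov}
\mathcal N(TK,AL+w)=A\,\mathcal N(K,L)\,T^{-1}
\qquad(A,T\in GL_n,\ w\in\R^n).
\end{equation}
We first prove the following formula, which is in the spirit of the trace duality
used by Lewis \cite{L}:
\begin{equation}\label{eq:dual}
s(K,L)\,D(K,L)=1.
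\end{equation}
The computation \eqref{eq:key} applies to every $M\in\mathcal N(K,L)$, and gives
$s(K,L)D(K,L)\le1$. For the converse we use the change of variables of
\cite[Proposition 3.2]{AP}. Take any $U\in O_n$, let $PUL+z\subset K$ attain
$d(U)$, and set
\[
R=P^{1/2},\qquad K'=R^{-1}K,\qquad L'=RUL+R^{-1}z\subset K'.
\]
If $Q\in\mathcal P^n$ and a translate of $QL'$ lies in $K'$, then a translate of
$(RQR)UL$ lies in $K$. As $RQR\in\mathcal P^n$, this implies $\det Q\le1$. So $L'$
is in positive John position in $K'$, and Lemma \ref{lem:pos}, fact (c) and
\eqref{eq:cov} give $1\le D(K',L')=d(U)D(K,L)$. Taking the infimum over $U$
proves \eqref{eq:dual}.

Now let $P,U,z$ be those defining $L_s$. By \eqref{eq:cov} and \eqref{eq:dual},
\[
s(TK,TL_s)=\frac{s(K,L)}{\det P}=1\qquad\text{for all }T\in GL_n.
\]
It remains to show that $TL_s$ is in positive John position in $TK$. For
$T=R^{-1}$ we have just done so. Thus Theorem \ref{thm:saddle} applies to
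$K',L'$ and gives $I_n\in\mathcal N(K',L')$. By \eqref{eq:cov},
$I_n\in\mathcal N(TK,TL_s)$ for every $T$. Applying \eqref{eq:key} to the pair
$TK,TL_s$ with $M=U=I_n$ gives $d(I_n)\le1$ for this pair, and equality holds
because $TL_s\subset TK$.
\end{proof}

\section{Maximal intersection position}\label{sec:int}

Let $E$ be the space of vector fields $v(x)=Ax+b$ with $\Tr A=0$. The flow of
$v\in E$ is
\[
\varphi_t(x)=e^{tA}x+\int_0^te^{sA}b\,ds.
\]
Each $\varphi_t$ is affine with linear part in $SL_n$, and
$\partial_t\varphi_t(x)=e^{tA}v(x)$. Theorem \ref{thm:int} follows from an exact
formula, which holds however the two boundaries meet.

\begin{lemma}\label{lem:flux}
For all $K,L\in\mathcal K^n$, $v\in E$ and $t\in\R$,
\[
\vol(K\cap\varphi_tL)-\vol(K\cap L)=\int_0^tF(s)\,ds,
\]
where
\[
F(s)=\int_{\partial L}(1_K\circ\varphi_s)\,\langle v,n_L\rangle\,d\Hn .
\]
\end{lemma}

\begin{proof}
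For smooth $f:\R^n\to\R$, the chain rule and $\dv v=0$ give
\[
\partial_s(f\circ\varphi_s)=\langle(\nabla f)\circ\varphi_s,e^{sA}v\rangle
=\langle\nabla(f\circ\varphi_s),v\rangle=\dv\bigl((f\circ\varphi_s)\,v\bigr).
\]
Integrating over $L$ and over $s$, we obtain from the divergence theorem
\[
\int_L(f\circ\varphi_t-f)\,dx
=\int_0^t\!\int_{\partial L}(f\circ\varphi_s)\,\langle v,n_L\rangle\,d\Hn\,ds.
\]
Apply this to smooth functions $f_k:\R^n\to[0,1]$ which equal $1$ on $K$ and
vanish outside its $\frac1k$-neighborhood. They converge to $1_K$ at every point,
so by bounded convergence the identity holds for $f=1_K$. Finally,
$\int_L1_K\circ\varphi_t\,dx=\vol(K\cap\varphi_tL)$ because $\varphi_t$ preserves
volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Fix $v(x)=Ax+b$ in $E$. If $x\notin\partial K$, then
$1_K(\varphi_s(x))\to1_K(x)$ as $s\to0$. By hypothesis this covers almost every
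$x\in\partial L$, so $F$ is continuous at $0$ by bounded convergence. By Lemma
\ref{lem:flux}, the function $t\mapsto\vol(K\cap\varphi_tL)$ has derivative
$F(0)$ at $t=0$. It is maximal there, so
\[
0=F(0)=\int_{K\cap\partial L}\langle Ax+b,n_L\rangle\,d\Hn
=\Tr(AW)+\langle b,w\rangle,
\]
where $w$ and $W$ are the vector and matrix integrals in the theorem. Since $b$
and the traceless matrix $A$ are arbitrary, $w=0$ and $W=\lambda I_n$. For
$p\in L$, taking the trace and using $w=0$ gives
$n\lambda=\int_{K\cap\partial L}\langle x-p,n_L\rangle\,d\Hn\ge0$.

Lastly, $\vol(L\cap\varphi K)=\vol(K\cap\varphi^{-1}L)$ for every
volume-preserving affine map $\varphi$, so the hypotheses are symmetric in $K$
and $L$.
\end{proof}

\subsection{Further remarks: overlapping boundaries}
The assumption on $\partial K\cap\partial L$ cannot simply be dropped, as an
example in the introduction of \cite{AK} shows. It can be dropped if the common
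part of the boundaries is counted with a suitable weight.

\begin{proposition}\label{prop:weight}
Let $K,L\in\mathcal K^n$ be in maximal intersection position. Then there is a
measurable function $\theta$ on $\partial L$ with $1_{\intr K}\le\theta\le1_K$
such that, for some $\lambda\ge0$,
\[
\int_{\partial L}\theta\,n_L\,d\Hn=0,\qquad
\int_{\partial L}\theta(x)\,x\otimes n_L(x)\,d\Hn(x)=\lambda I_n.
\]
\end{proposition}

\begin{proof}
The functions $\theta$ satisfying these bounds form a convex, weakly compact set
$\Theta\subset L^2(\partial L)$. Hence the functionals
\[
\Lambda_\theta(v)=\int_{\partial L}\theta\,\langle v,n_L\rangle\,d\Hn,
\qquad\theta\in\Theta,
\]
form a compact convex subset of $E^*$. As in the preceding proof, it suffices to
show that this set contains $0$. If not, there are $v\in E$ and $\delta>0$ with
$\Lambda_\theta(v)\ge\delta$ for all $\theta\in\Theta$. Let $\varphi_s$ be the
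flow of $v$, and let $\theta_s\in\Theta$ equal $1_K\circ\varphi_s$ on
$\partial K\cap\partial L$ and $1_K$ elsewhere. By bounded convergence,
$F(s)-\Lambda_{\theta_s}(v)\to0$ as $s\to0$. Thus $F>0$ near $0$, and Lemma
\ref{lem:flux} gives $\vol(K\cap\varphi_tL)>\vol(K\cap L)$ for small $t>0$, a
contradiction.
\end{proof}

\begin{thebibliography}{GLMP}

\bibitem[AK]{AK} S. Artstein-Avidan and D. Katzin, \emph{Isotropic measures and
maximizing ellipsoids: between John and Loewner}, Proc. Amer. Math. Soc.
\textbf{146} (2018), 5379--5390.

\bibitem[AP]{AP} S. Artstein-Avidan and E. Putterman, \emph{Some new positions of
maximal volume of convex bodies}, La Matematica \textbf{1} (2022);
arXiv:2112.02525. Numbering refers to the arXiv version.

\bibitem[B]{B} K. Ball, \emph{Ellipsoids of maximal volume in convex bodies},
Geom. Dedicata \textbf{41} (1992), 241--250.

\bibitem[BR]{BR} J. Bastero and M. Romance, \emph{John's decomposition of the
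identity in the non-convex case}, Positivity \textbf{6} (2002), 1--16.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem[GPT]{GPT} A. Giannopoulos, I. Perissinaki and A. Tsolomitis,
\emph{John's theorem for an arbitrary pair of convex bodies}, Geom. Dedicata
\textbf{84} (2001), 63--79.

\bibitem[GLMP]{GLMP} Y. Gordon, A. E. Litvak, M. Meyer and A. Pajor, \emph{John's
decomposition in the general case and applications}, J. Differential Geom.
\textbf{68} (2004), 99--119.

\bibitem[GS]{GS} P. M. Gruber and F. E. Schuster, \emph{An arithmetic proof of
John's ellipsoid theorem}, Arch. Math. (Basel) \textbf{85} (2005), 82--88.

\bibitem[HR]{HR} S. Hoehner and M. Roysdon, \emph{On maximal intersection
position for logarithmically concave functions and measures}, arXiv:2401.01033.

\bibitem[J]{J} F. John, \emph{Extremum problems with inequalities as subsidiary
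conditions}, Studies and Essays Presented to R. Courant on his 60th Birthday,
Interscience, New York, 1948, 187--204.

\bibitem[L]{L} D. R. Lewis, \emph{Ellipsoids defined by Banach ideal norms},
Mathematika \textbf{26} (1979), 18--29.

\end{thebibliography}

\end{document}
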